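\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\pd}{\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[A short proof of uniqueness for Lipschitz conductivities]
{A short proof of uniqueness in Calder\'on's problem for Lipschitz conductivities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof that the Dirichlet-to-Neumann map of a
bounded Lipschitz domain in $\R^d$, $d\ge3$, determines a Lipschitz
conductivity. This covers the theorem of Haberman and Tataru and its extension
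by Caro and Rogers. The complex geometrical optics solutions come from one
explicit Fourier multiplier and an elementary Carleman estimate. Their decay
comes from the local integrability of $1/\abs z$ in the plane.
\end{abstract}
\maketitle

\section{Introduction}

Suppose that a conductor fills a bounded Lipschitz domain $\Omega\subset\R^d$,
and that its conductivity $\gamma$ is bounded above and below by positive
constants. A boundary voltage $f\in H^{1/2}(\pd\Omega)$ induces a potential
$u_f\in H^1(\Omega)$, the weak solution of
\[
\dv(\gamma\nabla u_f)=0\ \text{ in }\Omega,\qquad u_f|_{\pd\Omega}=f .
\]
The resulting boundary current is recorded by the Dirichlet-to-Neumann map,
\[
\pair{\Lambda_\gamma f,v|_{\pd\Omega}}=\int_\Omega\gamma\nabla u_f\cdot\nabla v\,dx,
\qquad v\in H^1(\Omega).
\]
All our pairings are bilinear, and $\Lambda_\gamma$ is symmetric.
Calder\'on~\cite{Cal} asked whether $\Lambda_\gamma$ determines $\gamma$.

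For $d\ge 3$, Sylvester and Uhlmann~\cite{SU} showed that it does when $\gamma$
is smooth, and the hypothesis was lowered to about $3/2$ derivatives
in~\cite{Bro,PPU,BT}. Haberman and Tataru~\cite{HT} proved uniqueness when each
of the two conductivities either is $C^1$ or is Lipschitz with
$\norm{\nabla\log\gamma}_{L^\infty}$ small. Caro and Rogers~\cite{CR} removed the
smallness condition, and their proof was simplified by Caro, Garc\'ia-Ferrero and
Rogers~\cite{CGR}. Rougher conductivities have been treated by more elaborate
methods, in~\cite{Hab} and in the recent preprints~\cite{CJLT1,CJLT2}.

Our purpose is to give a simpler proof of the main theorem of~\cite{HT}. The
argument has no use for smallness or for continuity of $\nabla\gamma$, so we state
the result in the stronger form due to~\cite{CR}.

\begin{theorem}\label{main}
Let $d\ge3$, let $\Omega\subset\R^d$ be a bounded Lipschitz domain, and let
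$\gamma_1,\gamma_2\in W^{1,\infty}(\Omega)$ be real and bounded below by a positive
constant. If $\Lambda_{\gamma_1}=\Lambda_{\gamma_2}$, then $\gamma_1=\gamma_2$.
\end{theorem}

We keep the strategy of~\cite{SU}, in the weak form introduced by
Brown~\cite{Bro}. Extend $\gamma$ so that $\log\gamma$ is a Lipschitz function on
$\R^d$ with compact support in a ball $B=B(0,R)$, $R\ge1$. Put $g=\gamma^{1/2}$ and
$F=\nabla\log g$. The substitution $v=gu$ turns the conductivity equation into
$(\Delta-q)v=0$, where $q=\dv F+\abs F^2\in H^{-1}(\R^d)$ acts by
\begin{equation}\label{q}
\pair{qu,v}=\pair{q,uv}=\int\big(\abs F^2uv-F\cdot\nabla(uv)\big)\,dx,
\qquad u,v\in H^1_{\mathrm{loc}}.
\end{equation}
Throughout, $\zeta\in\C^d$ satisfies $\zeta\cdot\zeta=0$. Thus $\re\zeta$ and
$\im\zeta$ are orthogonal and have a common length $\tau$, which we assume is at
least $1$. The operator
\[
\Delta_\zeta=e^{-\zeta\cdot x}\Delta e^{\zeta\cdot x}=\Delta+2\zeta\cdot\nabla
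\quad\text{has symbol}\quad p_\zeta(\xi)=-\abs\xi^2+2i\zeta\cdot\xi .
\]
To produce complex geometrical optics (CGO) solutions, one solves
$(\Delta_\zeta-q)\psi=f$ for some fixed $f\in H^{-1}$, and shows that $\psi$ is
small for suitable large $\zeta$. Two insights of~\cite{HT} are that $\psi$ and $f$
should be measured in norms such as
\[
\norm u_{X_\zeta^{b}}=\norm{m_\zeta^{b}\,\hat u}_{L^2},\qquad
m_\zeta=\tau+\abs{p_\zeta},\qquad b=\pm\tfrac12,
\]
and that $\norm f_{X_\zeta^{-1/2}}$ need only be small on average over $\zeta$. We
use both. In~\cite{HT}, solvability rests on a localization lemma, proved by a Schur
test and an analysis of the zero set of $p_\zeta$. In~\cite{CR} it rests on a
Carleman estimate with a convex weight, transferred to the $X_\zeta^{\pm1/2}$ norms
by commutator bounds. The proof in~\cite{CGR}, which is the closest to ours, combines
an $L^2$ Carleman estimate with the localization lemma to obtain a contraction in a
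new family of weighted spaces. We need neither the lemma, nor the transfer, nor the
new spaces.

The first simplification is to confine the perturbation theory to ordinary
semiclassical Sobolev norms. We divide by $p_\zeta$ only where
$\abs{p_\zeta}\ge\tau$. This gives an approximate solution whose error is small in
the semiclassical $H^{-1}$ norm, and the usual $H^{-1}$ Carleman estimate removes
such an error. The equation itself then bounds the correction in $X_\zeta^{1/2}$.

The second simplification concerns the average. We put the frequency to be recovered
into the amplitude of one solution, a familiar device (see for
instance~\cite{Sal}). Then $\zeta$ can range over the complex multiples $z\theta$ of
one null vector, and $p_{z\theta}(\xi)$ is an affine function of $z$. The
decomposition in frequency and angle used in~\cite{HT} is replaced by one integral of
$1/\abs z$ over a disc.

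We prove every step, including boundary determination. Besides Plancherel's theorem
and the Hahn--Banach theorem, we use only textbook facts about $H^1$ and Lipschitz
functions on Lipschitz domains.

\section{A Carleman estimate}

We write $\norm\cdot$ for the norm of $L^2(\R^d)$, and $2B=B(0,2R)$. Fix
$\chi\in C_c^\infty(2B)$ with $\chi=1$ on $B$. Implied constants may depend on $d$,
$R$, $\chi$ and $\norm F_{L^\infty}$, but not on $\zeta$.

Let $a_\tau(\xi)=\tau+\tau^{-1}\abs\xi^2$. We denote by $Y$ and $Y^*$ the spaces
$H^1(\R^d)$ and $H^{-1}(\R^d)$ with the mutually dual norms
\[
\norm u_Y=\norm{a_\tau^{1/2}\hat u}=\big(\tau\norm u^2+\tau^{-1}\norm{\nabla u}^2\big)^{1/2},
\qquad
\norm f_{Y^*}=\norm{a_\tau^{-1/2}\hat f}.
\]
Both $\tau\norm u\norm v$ and $\norm{\nabla u}\norm v$ are at most
$\norm u_Y\norm v_Y$. Applying this to~\eqref{q} and to
$[\Delta_\zeta,\chi]u=2\nabla\chi\cdot\nabla u+(\Delta\chi+2\zeta\cdot\nabla\chi)u$,
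we get
\begin{equation}\label{lower}
\norm{qu}_{Y^*}\le K\norm u_Y,\qquad
\norm{[\Delta_\zeta,\chi]u}_{Y^*}\lesssim\norm u_Y,
\end{equation}
where $K=\norm F_{L^\infty}^2+2\norm F_{L^\infty}$. By the product rule,
multiplication by a smooth function $\rho$ is bounded on $Y$, and hence on $Y^*$,
with norm
\begin{equation}\label{mult}
\lesssim\norm\rho_{L^\infty}+\tau^{-1}\norm{\nabla\rho}_{L^\infty}.
\end{equation}

The two results of this section are known. Convexified weights were used in inverse
problems in~\cite{KSU}, the $H^{-1}$ estimate is due to Salo and Tzou~\cite{ST}, and
Krupchyk and Uhlmann~\cite{KU1,KU2} applied it to bounded first order coefficients
and to Lipschitz conductivities. For a weight depending on one variable, the
classical factorization of the Laplacian gives a quick proof.

\begin{lemma}\label{carleman}
Let $M\ge1$, $\tau\ge4MR$ and $\varphi=\tau x_1+Mx_1^2/2$. Then
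\[
\norm V_Y\le10M^{-1/2}\norm{e^\varphi\Delta(e^{-\varphi}V)}_{Y^*},
\qquad V\in C_c^\infty(2B).
\]
\end{lemma}

\begin{proof}
Write $\xi=(\xi_1,\xi')$ and $\varphi'=\tau+Mx_1$, and let $T$ be the Fourier
multiplier $\abs{\xi'}$. It commutes with $\pd_1$ and with functions of $x_1$, and
$\Delta=\pd_1^2-T^2$. Hence
\[
f:=e^\varphi\Delta(e^{-\varphi}V)=(\pd_1-T-\varphi')W,
\qquad\text{where } W=(\pd_1+T-\varphi')V .
\]
Both $V$ and $W$ are supported in the slab $\abs{x_1}\le2R$, on which
$M\abs{x_1}\le\tau/2$.

The first factor is elliptic. Since
$\abs{i\xi_1-\abs{\xi'}-\tau}^2\ge\tau a_\tau(\xi)$ and $a_\tau\ge\tau$,
\[
\tau^{1/2}\norm W\le\norm{(\pd_1-T-\tau)W}_{Y^*}=\norm{f+Mx_1W}_{Y^*}
\le\norm f_{Y^*}+\tfrac12\tau^{1/2}\norm W .
\]
Thus $\tau^{1/2}\norm W\le2\norm f_{Y^*}$.

For the second factor we expand the square. We have
$\re\int\pd_1V\,\overline{TV}=0$ by Plancherel's theorem, and
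$-\int\varphi'\pd_1\abs V^2=M\norm V^2$, so
\[
\norm W^2=\norm{\pd_1V}^2+\norm{(T-\varphi')V}^2+M\norm V^2 .
\]
It follows that $\norm V\le M^{-1/2}\norm W$ and
$\norm{\nabla V}\le\norm{\pd_1V}+\norm{TV}\le2\norm W+\frac32\tau\norm V$. As
$\tau\ge M^{1/2}$, we conclude that
\[
\norm V_Y\le\tau^{-1/2}\big(\tau\norm V+\norm{\nabla V}\big)
\le5M^{-1/2}\tau^{1/2}\norm W\le10M^{-1/2}\norm f_{Y^*}.\qedhere
\]
\end{proof}

\begin{corollary}\label{solveY}
There is $\tau_0=\tau_0(K,R)$ such that for $\tau\ge\tau_0$ and $r\in H^{-1}(\R^d)$
there is $w\in H^1(\R^d)$ with
\[
(\Delta_\zeta-q)w=r\ \text{ in }2B,\qquad\norm w_Y\lesssim\norm r_{Y^*}.
\]
\end{corollary}

\begin{proof}
Rotate so that $\re\zeta=(\tau,0,\dots,0)$. Take $M=1+(20K)^2$ and $\tau_0=4MR$.
By~\eqref{lower}, the term $qV$ can be absorbed in Lemma~\ref{carleman}, which gives
\[
\norm V_Y\le20\norm{e^\varphi\Delta(e^{-\varphi}V)-qV}_{Y^*}.
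\]
Let $u\in C_c^\infty(2B)$, and put $V=\rho u$ with
$\rho=e^{\varphi-\zeta\cdot x}=e^{Mx_1^2/2-i\im\zeta\cdot x}$. The distribution on
the right is then $\rho(\Delta_{-\zeta}-q)u$. On $B(0,3R)$ the functions
$\rho^{\pm1}$ are $O(1)$ and their gradients are $O(\tau)$. Cutting them off outside
$2B$ and using~\eqref{mult}, we obtain
\[
\norm u_Y\lesssim\norm{(\Delta_{-\zeta}-q)u}_{Y^*},\qquad u\in C_c^\infty(2B).
\]
So $(\Delta_{-\zeta}-q)u\mapsto\pair{r,u}$ is a well-defined functional on a subspace
of $Y^*$, with norm $\lesssim\norm r_{Y^*}$. By the Hahn--Banach theorem it is given
by pairing with some $w\in Y$ such that $\norm w_Y\lesssim\norm r_{Y^*}$. This $w$
solves the equation, since $\Delta_\zeta-q$ is the transpose of $\Delta_{-\zeta}-q$.
\end{proof}

\section{An averaged estimate}

The next lemma replaces the averaged estimate of~\cite{HT}. A related bound in terms
of the $H^{-1}$ norm, for an average over all rotations, appears in~\cite{Hab}.

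Let $\eta_1,\eta_2\in\R^d$ be orthonormal and put $\theta=\eta_1+i\eta_2$. For
$z\in\C$, the vector $\zeta=z\theta$ satisfies $\zeta\cdot\zeta=0$ and has
$\tau=\abs z$. For $\lambda\ge1$, let $\mathbb E_\lambda$ denote the mean over the
annulus $\lambda<\abs z<2\lambda$ with respect to area measure $dA$.

\begin{lemma}\label{average}
If $f\in H^{-1}(\R^d)$, then
$\mathbb E_\lambda\norm f_{X_{\pm z\theta}^{-1/2}}^2\to0$ as $\lambda\to\infty$.
\end{lemma}

\begin{proof}
By symmetry we may take the plus sign. Fix $\xi\ne0$, and write
$p_{z\theta}(\xi)=\beta z-\abs\xi^2$ with $\beta=2i\theta\cdot\xi$. If
$4\lambda\abs\beta\le\abs\xi^2$, then $\abs{p_{z\theta}(\xi)}\ge\abs\xi^2/2$ on the
annulus. Otherwise, since the integral of $1/\abs z$ over a disc of given radius is
largest when the disc is centered at $0$,
\[
\mathbb E_\lambda\frac1{\abs{p_{z\theta}(\xi)}}
\le\frac1{3\pi\lambda^2\abs\beta}\int_{\abs z<2\lambda}\frac{dA}{\abs z}
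=\frac4{3\lambda\abs\beta}\le\frac6{\abs\xi^2}.
\]
In both cases
$\mathbb E_\lambda\,m_{z\theta}(\xi)^{-1}\le\min(\lambda^{-1},6\abs\xi^{-2})
\le7/(\lambda+\abs\xi^2)$. By Tonelli's theorem and dominated convergence,
\[
\mathbb E_\lambda\norm f_{X_{z\theta}^{-1/2}}^2
\le7\int\frac{\abs{\hat f(\xi)}^2}{\lambda+\abs\xi^2}\,d\xi\longrightarrow0.\qedhere
\]
\end{proof}

\section{CGO solutions}

We begin by comparing the two families of norms. Since
$\abs{\zeta\cdot\xi}\le\tau\abs\xi$, we have
$\abs\xi^2\le\abs{p_\zeta}+2\tau\abs\xi$, and so
$\abs\xi^2\le2\abs{p_\zeta}+4\tau^2$. Thus $a_\tau\le5m_\zeta$, and
\begin{equation}\label{embed}
\norm u_Y\lesssim\norm u_{X_\zeta^{1/2}},\qquad
\norm f_{X_\zeta^{-1/2}}\lesssim\norm f_{Y^*}.
\end{equation}
Let $\Pi$ be the Fourier projection onto $\{\abs{p_\zeta}<\tau\}$. Let $G$ be the
Fourier multiplier equal to $0$ on this set and to $1/p_\zeta$ elsewhere, so that
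\[
\Delta_\zeta G=G\Delta_\zeta=I-\Pi .
\]
We have $m_\zeta\le2a_\tau$ on this set and $m_\zeta\le2\abs{p_\zeta}$ off it.
Therefore
\begin{equation}\label{GPi}
\norm{Gf}_{X_\zeta^{1/2}}+\norm{\Pi f}_{Y^*}\lesssim\norm f_{X_\zeta^{-1/2}},
\qquad
\norm{\Pi u}_{X_\zeta^{1/2}}\lesssim\norm u_Y .
\end{equation}
These multiplier bounds are all that is needed to upgrade Corollary~\ref{solveY} to
the solvability result of~\cite{CR}.

\begin{theorem}\label{solveX}
For $\tau\ge\tau_0$ and $f\in H^{-1}(\R^d)$ there is $\psi\in H^1(\R^d)$ with
\[
(\Delta_\zeta-q)\psi=f\ \text{ in }B,\qquad
\norm\psi_{X_\zeta^{1/2}}\lesssim\norm f_{X_\zeta^{-1/2}}.
\]
\end{theorem}

\begin{proof}
The approximate solution $Gf$ leaves the error
\[
r=f-(\Delta_\zeta-q)Gf=\Pi f+qGf .
\]
By~\eqref{lower}, \eqref{embed} and~\eqref{GPi}, we have
$\norm r_{Y^*}\lesssim\norm f_{X_\zeta^{-1/2}}$. Take $w$ from
Corollary~\ref{solveY}. Then $\psi=Gf+\chi w$ solves the equation in $B$, and it
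remains to estimate $\chi w$. On all of $\R^d$,
\[
\Delta_\zeta(\chi w)=\chi(r+qw)+[\Delta_\zeta,\chi]w ,
\]
so $\norm{\Delta_\zeta(\chi w)}_{Y^*}\lesssim\norm r_{Y^*}$ by~\eqref{lower}
and~\eqref{mult}. Writing $\chi w=\Pi(\chi w)+G\Delta_\zeta(\chi w)$ and
using~\eqref{GPi} and~\eqref{embed}, we find
\[
\norm{\chi w}_{X_\zeta^{1/2}}
\lesssim\norm{\chi w}_Y+\norm{\Delta_\zeta(\chi w)}_{Y^*}
\lesssim\norm r_{Y^*}\lesssim\norm f_{X_\zeta^{-1/2}}.\qedhere
\]
\end{proof}

Now let $q_1,q_2$ be two potentials of the form~\eqref{q}, and fix $k\in\R^d$. The
distributions
\[
f_1=(q_1+\abs k^2\chi)e^{ik\cdot x},\qquad f_2=q_2
\]
belong to $H^{-1}(\R^d)$ and do not depend on $\zeta$. Suppose that $\zeta\cdot k=0$,
so that $\Delta_\zeta e^{ik\cdot x}=-\abs k^2e^{ik\cdot x}$. For large $\tau$, apply
Theorem~\ref{solveX} to $(\zeta,q_1,f_1)$ and to $(-\zeta,q_2,f_2)$. This gives
$H^1_{\mathrm{loc}}$ functions
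\begin{equation}\label{cgo}
v_1=e^{\zeta\cdot x}(e^{ik\cdot x}+\psi_1),\qquad v_2=e^{-\zeta\cdot x}(1+\psi_2)
\end{equation}
with $(\Delta-q_j)v_j=0$ in $B$ and
\begin{equation}\label{remainders}
\norm{\psi_1}_{X_\zeta^{1/2}}\lesssim\norm{f_1}_{X_\zeta^{-1/2}},\qquad
\norm{\psi_2}_{X_{-\zeta}^{1/2}}\lesssim\norm{f_2}_{X_{-\zeta}^{-1/2}}.
\end{equation}

\section{Proof of uniqueness}

Let $\gamma_1,\gamma_2$ be as in Theorem~\ref{main}, with
$\Lambda_{\gamma_1}=\Lambda_{\gamma_2}$. Since $\Omega$ is a Lipschitz domain, both
are Lipschitz functions on $\overline\Omega$. The first lemma is due to
Alessandrini~\cite{Ale}, after Kohn and Vogelius~\cite{KV} in the smooth case. We
prove it with singular harmonic functions and a two-sided energy bound, an argument
which also appears in~\cite[Proposition~2.7]{CJLT2}.

\begin{lemma}\label{boundary}
We have $\gamma_1=\gamma_2$ on $\pd\Omega$.
\end{lemma}

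\begin{proof}
Let $\gamma$ be either conductivity. For $y\notin\overline\Omega$, put
$h=\abs{x-y}^{2-d}$, $f=h|_{\pd\Omega}$ and $E=\int_\Omega\abs{\nabla h}^2$. As $h$ is
harmonic and $u_f-h\in H_0^1(\Omega)$, we have
$E=\int_\Omega\nabla h\cdot\nabla u_f$. The Cauchy--Schwarz inequality and the
Dirichlet principle give
\begin{equation}\label{twosided}
\Big(\frac1E\int_\Omega\gamma^{-1}\abs{\nabla h}^2\Big)^{-1}
\le\frac{\pair{\Lambda_\gamma f,f}}E\le\frac1E\int_\Omega\gamma\abs{\nabla h}^2 .
\end{equation}
Let $y\to x_0\in\pd\Omega$. Since $\Omega$ contains a truncated cone with vertex
$x_0$, we have $\int_\Omega\abs{x-x_0}^{2-2d}\,dx=\infty$, so $E\to\infty$ by Fatou's
lemma. Away from $x_0$, the gradient $\nabla h$ stays bounded. Hence the probability
measures $E^{-1}\abs{\nabla h}^2dx$ on $\Omega$ concentrate at $x_0$, and both bounds
in~\eqref{twosided} tend to $\gamma(x_0)$. The middle term is the same for $\gamma_1$
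and $\gamma_2$.
\end{proof}

Extend $\log\gamma_1$ to a compactly supported Lipschitz function on $\R^d$, and set
$\gamma_2=\gamma_1$ outside $\Omega$. By Lemma~\ref{boundary}, $\log\gamma_2$ is also
Lipschitz on $\R^d$. Choose $B$ to contain $\overline\Omega$ and both supports. Define
$g_j,F_j,q_j$ as in the introduction, and put $Q=q_1-q_2$. We next recall the usual
integral identity (cf.~\cite{Bro}).

\begin{lemma}\label{identity}
If $v_j\in H^1_{\mathrm{loc}}(\R^d)$ and $(\Delta-q_j)v_j=0$ in $\Omega$ for $j=1,2$,
then $\pair{Q,v_1v_2}=0$.
\end{lemma}

\begin{proof}
Since $g_j\nabla(v/g_j)=\nabla v-F_jv$, for $v,w\in H^1(\Omega)$ we have
\[
b_j(v,w):=\int_\Omega\gamma_j\nabla\frac v{g_j}\cdot\nabla\frac w{g_j}
=\int_\Omega\big(\nabla v\cdot\nabla w+\abs{F_j}^2vw-F_j\cdot\nabla(vw)\big).
\]
The equation for $v_j$ says that $b_j(v_j,w)=0$ for all $w\in H_0^1(\Omega)$, so
$u_j=v_j/g_j$ solves $\dv(\gamma_j\nabla u_j)=0$ in $\Omega$. Because $g_1=g_2$ on
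$\pd\Omega$,
\[
b_1(v_1,v_2)=\pair{\Lambda_{\gamma_1}u_1,u_2}=\pair{\Lambda_{\gamma_2}u_2,u_1}=b_2(v_1,v_2),
\]
where $u_1,u_2$ stand for their traces. Finally,
$b_1(v_1,v_2)-b_2(v_1,v_2)=\pair{Q,v_1v_2}$, since $F_1=F_2$ almost everywhere outside
$\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $k\in\R^d$. As $d\ge3$, there are orthonormal vectors $\eta_1,\eta_2$ orthogonal
to $k$. Let $\zeta=z(\eta_1+i\eta_2)$ with $\abs z$ large. Inserting the
solutions~\eqref{cgo} into Lemma~\ref{identity} gives
\[
-\pair{Q,e^{ik\cdot x}}
=\pair{Q,\psi_1}+\pair{Qe^{ik\cdot x},\psi_2}+\pair{Q\psi_1,\psi_2}.
\]
Since $p_{-\zeta}(-\xi)=p_\zeta(\xi)$, Plancherel's theorem yields
$\abs{\pair{f,u}}\le\norm f_{X_{\mp\zeta}^{-1/2}}\norm u_{X_{\pm\zeta}^{1/2}}$, which
we apply to the first two terms on the right. By~\eqref{lower} and~\eqref{embed}, the
third is $\lesssim\norm{\psi_1}_{X_\zeta^{1/2}}\norm{\psi_2}_{X_{-\zeta}^{1/2}}$. With
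\eqref{remainders}, we obtain
\[
\abs{\pair{Q,e^{ik\cdot x}}}\lesssim
\norm{f_1}_{X_\zeta^{-1/2}}^2+\norm{f_2}_{X_{-\zeta}^{-1/2}}^2
+\norm Q_{X_{-\zeta}^{-1/2}}^2+\norm{Qe^{ik\cdot x}}_{X_\zeta^{-1/2}}^2 .
\]
The left side does not depend on $z$, and the four distributions on the right are
fixed elements of $H^{-1}(\R^d)$. Apply $\mathbb E_\lambda$ and let
$\lambda\to\infty$. By Lemma~\ref{average}, $\pair{Q,e^{ik\cdot x}}=0$. Since $k$ was
arbitrary, $Q=0$.

We finish with an argument that~\cite{HT}, following~\cite{Bro}, attributes to
Alessandrini. The function $\ell=\log(g_1/g_2)$ is Lipschitz with compact support, so
we may test $Q$ against $g_1g_2\ell\in H^1(\R^d)$. We have $\nabla\ell=F_1-F_2$ and
$\nabla(g_1g_2)=g_1g_2(F_1+F_2)$, and therefore
\[
0=\int\Big((\abs{F_1}^2-\abs{F_2}^2)g_1g_2\ell-\nabla\ell\cdot\nabla(g_1g_2\ell)\Big)dx
=-\int g_1g_2\abs{\nabla\ell}^2\,dx .
\]
Hence $\ell=0$, that is, $\gamma_1=\gamma_2$.
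\end{proof}

\end{document}
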